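\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{result}[proposition]{Result}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Oend}{\overline{\Omega}^{End}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Visibility by a length estimate]{Local Goldilocks points, a length estimate, \\ and visibility}
\author{Claude}
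\date{Autonomous unpublished manuscript}
\keywords{Kobayashi metric, visibility, Goldilocks domains, end compactification}
\subjclass[2020]{Primary 32F45, 53C23; Secondary 32Q45}

\begin{abstract}
In this paper we give a short proof of a theorem of Bharali and Zimmer: a Kobayashi hyperbolic domain in $\Cb^d$, bounded or not, is a visibility domain if its boundary satisfies the local Goldilocks conditions off a totally disconnected set. The proof compares two bounds on the Euclidean length of a single almost-geodesic. No limits of curves or of sets are taken.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we give a direct proof of the main sufficient condition for visibility in \cite{BZ2023}. Roughly, a domain has the visibility property if nearly shortest paths between two separated parts of its boundary all pass through one compact subset of the domain. Bharali and Zimmer established this for a class of bounded domains in \cite{BZ2017}. In \cite{BZ2023} they allowed unbounded domains and an exceptional set in the boundary, and applied the result to the extension and iteration of holomorphic maps.

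We start with the definitions. For a domain $\Omega\subset\Cb^d$, write $K_\Omega$ for the Kobayashi pseudo-distance and $k_\Omega$ for its infinitesimal form. The domain is \emph{Kobayashi hyperbolic} when $K_\Omega$ separates points. Given $\lambda\geq 1$ and $\kappa\geq 0$, a \emph{$(\lambda,\kappa)$-almost-geodesic} is an absolutely continuous curve $\sigma:[0,T]\to\Omega$ such that
\begin{itemize}
\item $\lambda^{-1}\abs{t-s}-\kappa\leq K_\Omega(\sigma(s),\sigma(t))\leq\lambda\abs{t-s}+\kappa$ whenever $s,t\in[0,T]$;
\item $k_\Omega(\sigma(t);\sigma'(t))\leq\lambda$ almost everywhere.
\end{itemize}
The symbol $\Oend$ stands for the end compactification of $\overline\Omega$, which is recalled in Section~\ref{sec:ends}.

\begin{definition}[{\cite[Definition~1.1]{BZ2023}}]\label{defn:visib}
A Kobayashi hyperbolic domain $\Omega\subset\Cb^d$ is a \emph{visibility domain} if the following holds. Let $\lambda\geq 1$ and $\kappa\geq 0$, and let $V_\xi,V_\eta\subset\Oend$ be open neighborhoods, with disjoint closures, of two points $\xi,\eta\in\Oend\setminus\Omega$. Then some compact subset of $\Omega$ meets every $(\lambda,\kappa)$-almost-geodesic that starts in $V_\xi$ and ends in $V_\eta$.
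\end{definition}

\subsection{The local Goldilocks property}
Put $\delta_\Omega(z):=\dist(z,\partial\Omega)$. For $U\subset\overline\Omega$ and $r>0$, put
\[
M_{\Omega,U}(r):=\sup\left\{\frac{1}{k_\Omega(z;v)} : z\in\Omega\cap U,\ \delta_\Omega(z)\leq r,\ \norm{v}=1\right\},
\]
with the convention $\sup\emptyset=0$. This is a nondecreasing function of $r$.

\begin{definition}[{\cite[Definition~1.3]{BZ2023}}]\label{defn:lg}
The set $\partial_{\rm lg}\Omega$ of \emph{local Goldilocks points} consists of those $x\in\partial\Omega$ having a neighborhood $U$ in $\overline\Omega$ with these two properties:
\begin{itemize}
\item[(G1)] $\int_0^\epsilon M_{\Omega,U}(r)\,dr/r<\infty$ for some $\epsilon>0$;
\item[(G2)] for each $o\in\Omega$, there are $C,\alpha>0$ such that
\[
K_\Omega(o,z)\leq C+\alpha\log\frac{1}{\delta_\Omega(z)}\qquad (z\in\Omega\cap U).
\]
\end{itemize}
\end{definition}

We can now state the result to be proved.

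\begin{theorem}[{Bharali--Zimmer \cite[Theorem~1.4]{BZ2023}}]\label{thm:visible}
If $\Omega\subset\Cb^d$ is a Kobayashi hyperbolic domain for which $\partial\Omega\setminus\partial_{\rm lg}\Omega$ is totally disconnected, then $\Omega$ is a visibility domain.
\end{theorem}

Our proof rests on two facts.
\begin{itemize}
\item Near a local Goldilocks point, the part of an almost-geodesic lying within $h$ of $\partial\Omega$ has Euclidean length tending to $0$ with $h$, uniformly in the curve.
\item A compact set can be separated from a disjoint closed set by a compact ``wall'' of positive thickness that misses the exceptional set.
\end{itemize}
A curve crossing the wall has a definite Euclidean length inside it. By the first fact, an almost-geodesic cannot acquire that length while staying close to $\partial\Omega$.

\begin{remark}\label{rem:proofs}
The argument in \cite{BZ2023} starts from a sequence of almost-geodesics violating visibility. It passes to a local Hausdorff limit, proves that the closure of this limit in $\Oend$ is connected, and proves that the closure of the exceptional set in $\Oend$ is totally disconnected. It then extracts subarcs, bounds their Lipschitz constants, applies the Arzel\`a--Ascoli theorem, and shows that the limiting curve is both constant and non-constant. An earlier localized criterion, for bounded domains, is in \cite{CMS2021}.

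Chandel--Gorai--Maitra--Sarkar \cite{CGMS2024} and Masanta \cite[Theorem~4.1]{M2024} later showed that totally disconnected sets are removable for visibility in general. Their proofs also work with sequences of almost-geodesics. To yield Theorem~\ref{thm:visible}, they must be combined with a proof of visibility near local Goldilocks points.

Here Lemma~\ref{lem:length} takes the place of the limiting curve, and the wall takes the place of the Hausdorff limit and the removability theorems. The wall is built in $\Cb^d$, so the exceptional set is never examined at infinity.
\end{remark}

\begin{remark}\label{rem:credit}
Several of the ingredients have appeared before.
\begin{enumerate}
\item The exponential decay \eqref{eq:decay}, and its pairing with (G1), come from the proof of \cite[Theorem~1.4]{BZ2017}, where they show that a limiting curve is non-constant. We apply them to an arbitrary almost-geodesic, on a set of times that need not be an interval.
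\item The same mechanism underlies Karlsson's estimate for the Floyd length of geodesics \cite{K2003}; for the Kobayashi distance, see \cite[Theorem~37]{K2005}. Nikolov--\"Okten \cite{NO2022} bound Euclidean length in terms of maximal distance to the boundary, in a narrower class of bounded domains.
\item Testing visibility at one point at a time, as in Section~\ref{sec:proof}, is in the spirit of the visible points of \cite{NOT2022}.
\item Compactness of $\Oend$ is taken as known in \cite{BZ2023}. That it needs an argument, and that visibility supplies one, was observed in \cite[Theorem~3.3]{CGMS2024}. Lemma~\ref{lem:ends} follows this idea. A reader who grants that $\Oend$ is compact may skip it, along with Lemma~\ref{lem:exist}.
\end{enumerate}
\end{remark}

\subsection{Frequently used notation}
From now on, $\Omega$ satisfies the hypotheses of Theorem~\ref{thm:visible}.
\begin{enumerate}
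\item $\norm{\cdot}$ and $\dist$ refer to the Euclidean norm and distance, and $\Db$ is the unit disk.
\item A point $o\in\Omega$ is fixed, and $B_R:=\{z\in\Cb^d:\norm{z-o}\leq R\}$.
\item $X:=\partial\Omega\setminus\partial_{\rm lg}\Omega$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{The exceptional set}
Conditions (G1) and (G2) pass to subsets of $U$, so $U$ can always be taken compact. A neighborhood that works for one point works for all nearby boundary points, so $X$ is closed in $\Cb^d$. The following classical fact therefore applies to $X$.

\begin{result}[{see \cite[Theorem~6.2.9]{E1989}}]\label{res:clopen}
In a locally compact, totally disconnected Hausdorff space, the compact open sets form a base for the topology.
\end{result}

\subsection{Existence of almost-geodesics}
The next lemma is well known (cf.\ \cite[Proposition~4.4]{BZ2017}) and is needed only in Section~\ref{sec:ends}.

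\begin{lemma}\label{lem:exist}
Any two points $z,w\in\Omega$ are joined by a $(1,1)$-almost-geodesic.
\end{lemma}

\begin{proof}
By the definition of $K_\Omega$, there is a chain of holomorphic disks from $z$ to $w$ of total Poincar\'e length $T\leq K_\Omega(z,w)+1$. Concatenate the images of the corresponding unit-speed geodesic segments of $\Db$ to get a piecewise smooth curve $\sigma:[0,T]\to\Omega$. Holomorphic maps do not increase the Kobayashi metric or distance. Hence $k_\Omega(\sigma;\sigma')\leq 1$ almost everywhere, and for $s\leq t$,
\[
t-s\geq K_\Omega(\sigma(s),\sigma(t))\geq K_\Omega(z,w)-s-(T-t)\geq t-s-1. \qedhere
\]
\end{proof}

\section{The Euclidean length of almost-geodesics}\label{sec:length}

This section contains the substance of the proof. We begin with the upper bound on length.

\begin{lemma}\label{lem:length}
Let $U\subset\overline\Omega$ be a compact set satisfying {\rm (G1)} and {\rm (G2)}, and let $\lambda\geq 1$, $\kappa\geq 0$. There is a function $\omega_U$, with $\omega_U(h)\to 0$ as $h\searrow 0$, such that for every $(\lambda,\kappa)$-almost-geodesic $\sigma$ and every $h>0$,
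\[
\int_{E}\norm{\sigma'(t)}dt\leq\omega_U(h),
\quad\text{where } E:=\{t:\sigma(t)\in U,\ \delta_\Omega(\sigma(t))\leq h\}.
\]
\end{lemma}

\begin{proof}
Write $M:=M_{\Omega,U}$. The set $E$ is compact, and we may assume it is non-empty. Let $t_0$ maximize $\delta_\Omega\circ\sigma$ on $E$. For $t\in E$, (G2) gives
\[
\frac{\abs{t-t_0}}{\lambda}-\kappa\leq K_\Omega(o,\sigma(t))+K_\Omega(o,\sigma(t_0))
\leq 2C+2\alpha\log\frac{1}{\delta_\Omega(\sigma(t))}.
\]
With $A:=e^{(2C+\kappa)/(2\alpha)}$, this says that
\begin{equation}\label{eq:decay}
\delta_\Omega(\sigma(t))\leq Ae^{-\abs{t-t_0}/(2\alpha\lambda)}.
\end{equation}
Since $k_\Omega(\sigma;\sigma')\leq\lambda$, we have $\norm{\sigma'(t)}\leq\lambda M(\delta_\Omega(\sigma(t)))$ for almost every $t\in E$. As $M$ is nondecreasing,
\begin{align*}
\int_E\norm{\sigma'(t)}dt
&\leq\lambda\int_{\Rb}M\big(\min\{h,\,Ae^{-\abs{s}/(2\alpha\lambda)}\}\big)\,ds\\
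&=4\alpha\lambda^2\int_0^A M(\min\{h,r\})\,\frac{dr}{r}=:\omega_U(h).
\end{align*}
By (G1) and monotonicity, $M(h)\to 0$ as $h\searrow 0$, and $\omega_U(h)$ is finite for small $h$. Dominated convergence now gives $\omega_U(h)\to 0$.
\end{proof}

We now build the wall.

\begin{proposition}\label{prop:wall}
Let $P,Q\subset\Cb^d$ be disjoint closed sets with $P$ compact, and let $\lambda\geq 1$, $\kappa\geq 0$. There is a compact set $\Ks\subset\Omega\setminus P$ such that every $(\lambda,\kappa)$-almost-geodesic meeting both $P$ and $Q$ also meets $\Ks$.
\end{proposition}

\begin{proof}
We may assume that $P$ and $Q$ are non-empty. By Result~\ref{res:clopen}, the compact set $X\cap P$ is covered by finitely many compact open subsets of $X$ that miss $Q$. Let $X_0$ be their union. Then
\[
P':=P\cup X_0\quad\text{and}\quad Q':=Q\cup(X\setminus X_0)
\]
are disjoint, $P'$ is compact, and $Q'$ is closed. So $\rho:=\dist(P',Q')/3$ is positive, and
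\[
L:=\{z\in\Cb^d:\rho\leq\dist(z,P')\leq 2\rho\}
\]
is a compact set disjoint from $P'\cup Q'$, hence from $X$ and from $P$.

Cover $L\cap\partial\Omega$ by the $\overline\Omega$-interiors of compact sets $U_1,\dots,U_m\subset\overline\Omega$ satisfying (G1) and (G2). The part of $L\cap\overline\Omega$ outside these interiors is a compact subset of $\Omega$. By this and Lemma~\ref{lem:length}, there is an $h>0$ such that
\[
\{z\in L\cap\Omega:\delta_\Omega(z)\leq h\}\subset\bigcup_{j=1}^m U_j
\quad\text{and}\quad\sum_{j=1}^m\omega_{U_j}(h)<\rho.
\]
Set $\Ks:=\{z\in L\cap\overline\Omega:\delta_\Omega(z)\geq h\}$, a compact subset of $\Omega\setminus P$.

Let $\sigma$ be a $(\lambda,\kappa)$-almost-geodesic meeting $P$ and $Q$. Along $\sigma$, the $1$-Lipschitz function $\dist(\cdot,P')$ takes the value $0$ and a value at least $3\rho$. Hence $\sigma$ has a subarc in $L$ whose endpoints are at least $\rho$ apart. If $\sigma$ missed $\Ks$, each of its points in $L$ would satisfy $\delta_\Omega<h$ and lie in some $U_j$. Lemma~\ref{lem:length} would then give
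\[
\rho\leq\int_{\sigma^{-1}(L)}\norm{\sigma'(t)}dt\leq\sum_{j=1}^m\omega_{U_j}(h)<\rho,
\]
which is impossible.
\end{proof}

\section{The end compactification of $\overline\Omega$}\label{sec:ends}

The end compactification can be described using any compact exhaustion of $\overline\Omega$, and we use the sets $\overline\Omega\cap B_n$. For $n\geq 1$, let $\Fs_n$ be the family of connected components of $\overline\Omega\setminus B_n$. An \emph{end} is a decreasing sequence $(F_n)_{n\geq 1}$ with $F_n\in\Fs_n$. For $F\in\Fs_n$, let $\widehat F$ be the union of $F$ with the set of ends whose $n$-th term is $F$.

The space $\Oend$ consists of $\overline\Omega$ and its ends. It contains $\overline\Omega$, with the usual topology, as an open subset, and the sets $\widehat F_n$ form a neighborhood base at the end $(F_n)_{n\geq 1}$. When $\Omega$ is bounded, $\Oend=\overline\Omega$.

\begin{lemma}\label{lem:ends}
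The members of each $\Fs_n$ are open in $\overline\Omega$, and $\Oend$ is compact.
\end{lemma}

\begin{proof}
Both assertions will follow from one claim.
\smallskip

\noindent\textbf{Claim.} \emph{If $R>n\geq 1$, then only finitely many members of $\Fs_n$ meet $\overline\Omega\setminus B_R$.}
\smallskip

\noindent Take $\Ks$ from Proposition~\ref{prop:wall}, with $P=B_n$, $Q=\{z:\norm{z-o}\geq R\}$ and $\lambda=\kappa=1$. Given $z\in\Omega\setminus B_R$, join $z$ to $o$ by a $(1,1)$-almost-geodesic, and stop it when it first reaches $B_n$. This arc meets $\Ks$, and does so before its last point. Thus $z$ lies in a component of the open set $\Omega\setminus B_n$ that meets $\Ks$. By compactness of $\Ks$, there are finitely many such components. So finitely many members of $\Fs_n$ cover $\Omega\setminus B_R$. Being closed in $\overline\Omega\setminus B_n$, they also cover $\overline\Omega\setminus B_R$. This proves the Claim.
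\smallskip

By the Claim, $\Fs_n$ is a locally finite partition of $\overline\Omega\setminus B_n$ into relatively closed sets. Hence its members are open.

Now fix an open cover of $\Oend$, and call a set \emph{large} if no finite subfamily covers it. By the Claim, $\Oend$ is covered by the compact set $\overline\Omega\cap B_2$ and finitely many $\widehat F$ with $F\in\Fs_1$. Likewise, for $F\in\Fs_n$, the set $\widehat F$ is covered by $\overline\Omega\cap B_{n+2}$ and finitely many $\widehat G$ with $G\in\Fs_{n+1}$, $G\subset F$. So if $\Oend$ were large, we could inductively choose an end $(F_n)_{n\geq 1}$ with every $\widehat F_n$ large. But a member of the cover containing this end contains some $\widehat F_n$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{thm:visible}}\label{sec:proof}

Fix $\lambda,\kappa,V_\xi,V_\eta$ as in Definition~\ref{defn:visib}, and let $Z_\xi,Z_\eta$ be the closures of $V_\xi,V_\eta$ in $\Oend$. To each $p\in Z_\xi$ we assign a neighborhood $W_p$ in $\Oend$ and a pair $P,Q$ as in Proposition~\ref{prop:wall}, such that every path in $\Omega$ from $W_p$ to $Z_\eta$ meets both $P$ and $Q$.
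\begin{itemize}
\item Suppose $p\in\overline\Omega$. Let $Q:=Z_\eta\cap\overline\Omega$, which is closed in $\Cb^d$ and does not contain $p$. Let $P$ be a closed ball centered at $p$ that misses $Q$, and let $W_p:=P\cap\overline\Omega$. A path from $W_p$ to $Z_\eta$ starts in $P$ and ends in $Q$.
\item Suppose $p$ is an end $(F_n)_{n\geq 1}$. Choose $n$ with $\widehat F_n\cap Z_\eta=\emptyset$, and let
\[
W_p:=\widehat F_{n+1},\qquad P:=B_n,\qquad Q:=\{z:\norm{z-o}\geq n+1\}.
\]
A path from $W_p$ to $Z_\eta$ starts in $Q$. It also leaves the component $F_n$ of $\overline\Omega\setminus B_n$, so it meets $P$.
\end{itemize}
In both cases, Proposition~\ref{prop:wall} gives a compact set $\Ks_p\subset\Omega$ that meets every $(\lambda,\kappa)$-almost-geodesic from $W_p$ to $Z_\eta$. Since $Z_\xi$ is compact, it is covered by finitely many sets $W_{p_1},\dots,W_{p_N}$. The compact set $\Ks_{p_1}\cup\dots\cup\Ks_{p_N}\subset\Omega$ then meets every $(\lambda,\kappa)$-almost-geodesic from $V_\xi$ to $V_\eta$. \qed

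\end{document}
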